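\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\allowdisplaybreaks
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cC}{{\mathcal C}}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Dissipation anomaly and inviscid limit for shell models]
{Dissipation anomaly and failure of the inviscid limit for shell models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dissipation anomaly is proved for the GOY and Sabra shell models of turbulence. In the whole
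three-dimensional range of coefficients, a fixed force on the first shell sustains, for every small
viscosity $\nu$, a stationary solution with Kolmogorov's spectrum and a dissipation rate of order one.
In the same range the unforced inviscid equation has infinitely many dissipative solutions with the same
initial condition. For the GOY model with middle coefficient $b=0$, with or without a noise of intensity
$\sqrt\nu$, the anomaly occurs for an open dense set of initial conditions, which contains finitely
supported ones. If moreover the shell ratio is at least $2$, these solutions have no limit as $\nu\to0$,
and their distributions satisfy no large deviation principle.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Shell models describe a turbulent fluid by one complex amplitude $u_n$ for each wave number
$k_n=k_0\mu^n$, and let each amplitude interact with a few neighbors. Most of the physics literature
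deals with two of them, the GOY model \cite{Gl,OY} and the Sabra model \cite{LPPPV}; see the survey of
L.~Biferale \cite{Bif}.

Their mathematical study goes back to P.~Constantin, B.~Levant and E.~S.~Titi \cite{CLT06,CLT07} in the
deterministic case, and to D.~Barbato, M.~Barsanti, H.~Bessaih and F.~Flandoli \cite{BBBF} in the
stochastic one. Consider the equation
\begin{equation}\label{main}
du^\nu+\big[\nu Au^\nu+B(u^\nu)\big]\,dt=f\,dt+\sqrt\nu\,\sigma_\nu(t,u^\nu)\,dW,\qquad u^\nu(0)=\xi ,
\end{equation}
where the quadratic term $B$ depends on two real coefficients $a$ and $b$. For $f=0$, H.~Bessaih and
A.~Millet \cite{BM} proved a Large Deviation Principle (LDP) for $u^\nu$ as $\nu\to0$. They assume that
$\xi$ has finite enstrophy and that $a(1+\mu^2)+b\mu^2=0$, so that $B$ conserves the enstrophy. The
inviscid equation is then globally well posed, and no energy is lost in the limit. The later results
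\cite{BM2,BL} on two-dimensional fluids also concern limits which are regular Euler flows.

Three-dimensional turbulence is expected to behave differently, and this raises three questions.
Does the dissipation $\nu\|u^\nu\|^2$ stay positive as $\nu\to0$, as Kolmogorov's theory postulates?
Does $u^\nu$ have a limit, around which large deviations could be studied? Can weak solutions of the
inviscid equation lose energy, and are they unique? The first and third questions are left open in
\cite{CLT07}.

Much is known for the dyadic model, by the work of A.~Cheskidov, S.~Friedlander and N.~Pavlovi\'c
\cite{CFP,CF}, D.~Barbato, F.~Flandoli and F.~Morandin \cite{BFM}, and S.~Friedlander, N.~Glatt-Holtz
and V.~Vicol \cite{FGV}. That model preserves positivity, and its positive solutions send energy in one
direction only. The GOY and Sabra models do not preserve positivity, and their inviscid truncations
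preserve volume. For them, D.~Barbato and F.~Morandin \cite{BMo} obtained a loss of energy after adding a
conservative noise of fixed strength on all shells. Recently T.~Kim \cite{Kim} gave a computer-assisted
proof that smooth inviscid solutions can blow up. To our knowledge, the behavior of \eqref{main} beyond
such a singularity has only been studied numerically and formally. Stationary states with Kolmogorov's
spectrum were computed by L.~Biferale, A.~Lambert, R.~Lima and G.~Paladin \cite{BLLP}.
N.~Sch\"orghofer, L.~Kadanoff and D.~Lohse \cite{SKL} observed that these states oscillate with
$\log\nu$. A.~A.~Mailybaev \cite{Ma} found that, after the blow-up time, the limit of $u^\nu$ depends on
the sequence of viscosities.

This paper addresses the three questions. The three-dimensional range of coefficients is $0<-b/a<1$, and
it contains the standard choice $-b/a=\frac12$. We prove the following results.
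\begin{itemize}
\item In this whole range, for both models, any force acting on the first shell sustains, for all small
$\nu$, a stationary solution whose energy and dissipation rate are of order one. It satisfies
$|u_n|\asymp k_n^{-1/3}$ and has an almost constant energy flux up to the Kolmogorov wave number
$\nu^{-3/4}$ (Theorem \ref{K41}).
\item In the same range, the unforced inviscid equation has infinitely many solutions with the same
initial condition, with strictly decreasing energy and with Onsager's critical regularity (Theorem
\ref{inviscid}).
\item For the GOY model with $b=0$, there is an open dense set of initial conditions, independent of
$\nu$ and of the noise, for which
\[
\limsup_{\nu\to0}\;\nu\log\PP\Big(\nu\int_0^T\|u^\nu(t)\|^2\,dt<\kappa\Big)<0
\quad\text{for some }\kappa>0 .
\]
One can take $f=0$, $\sigma_\nu=0$ and $\xi$ finitely supported. If $\mu\ge2$, then $u^\nu$ has no limit
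in distribution and satisfies no LDP, whatever the rate function, even if only finitely many shells are
observed (Theorem \ref{generic}). For an open set of forces, the anomaly occurs for \emph{every} initial
condition (Theorem \ref{alldata}).
\end{itemize}
Thus, without the conservation of enstrophy, the LDP of \cite{BM} and the underlying law of large
numbers can both fail for smooth data. For passive scalars, a similar lack of selection by vanishing
diffusivity is due to M.~Colombo, G.~Crippa and M.~Sorella \cite{CCS}.

The restriction $b=0$ in the last item is essential to our proof. It places the model at an endpoint of
the three-dimensional range. For the standard coefficients, the anomaly is proved here only for
stationary solutions; these depend on $\nu$, and we do not claim that they are stable. The anomaly for a
fixed initial condition remains open in that case.

The stationary solutions are obtained by a degree argument in the positive cone. The main point is to
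show that a positive solution cannot dissipate in a shell where its local Reynolds number is large. The
inviscid solutions are built by solving the equation in the direction of $n$ instead of $t$, as in
Tychonoff's example for the heat equation \cite{Ty}. When $b=0$, the nonlinearity has three
\emph{linear} conservation laws, one for each residue class of $n$ modulo $3$. We combine them with the
energy balance to estimate the distance to Kolmogorov's state; this distance is also the main tool of
\cite{CFP} for the dyadic model. The estimate forces a definite flux of the linear quantities towards
$n=\infty$. Viscosity can absorb this flux only by dissipating energy, and it absorbs less than a third
of it in one residue class, which changes with $\nu$. The choice of the sequences of viscosities was
suggested by \cite{SKL,Ma}.

Section \ref{s2} describes the models and gives a priori bounds. Section \ref{s3} deals with the
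stationary solutions and the inviscid equation. Section \ref{s4} contains the results for $b=0$ and is
independent of Section \ref{s3}.

The letters $c$ and $C$ stand for positive constants, which need not be the same at each occurrence. We
write $x\asymp y$ if $cy\le x\le Cy$, and $\equiv$ for congruence modulo $3$.

\section{Description of the models}\label{s2}

\subsection{The GOY and Sabra nonlinearities}
We use the notation of \cite{BM}. Let $H$ be the space of square summable complex sequences
$u=(u_n)_{n\ge1}$, with the real inner product $(u,v)=\re\sum_nu_nv_n^*$ and the norm $|\cdot|$. By
convention $u_0=u_{-1}=0$. Let $e_n$ be the $n$th unit sequence, $P_n$ the projection onto the first $n$
shells, and $P_{\ge m}=I-P_{m-1}$. Given $k_0>0$ and $\mu>1$, put
\[
k_n=k_0\mu^n,\quad (Au)_n=k_n^2u_n,\quad \|u\|^2=\sum_nk_n^2|u_n|^2,\quad V=\{u:\|u\|<\infty\}.
\]
For real numbers $a\neq0$ and $b$, the GOY and Sabra nonlinearities are respectively
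\begin{align}
B(u)_n&=-i\big(ak_{n+1}u_{n+1}^*u_{n+2}^*+bk_nu_{n-1}^*u_{n+1}^*-(a+b)k_{n-1}u_{n-1}^*u_{n-2}^*\big),
\label{GOY}\\
B(u)_n&=-i\big(ak_{n+1}u_{n+1}^*u_{n+2}+bk_nu_{n-1}^*u_{n+1}+(a+b)k_{n-1}u_{n-1}u_{n-2}\big).
\label{Sabra}
\end{align}
Set
\[ \gamma=-b/a,\qquad \beta=1-\gamma . \]
If $\beta\ne0$, both nonlinearities formally conserve $|u|^2$ and $\sum_n(-\beta)^{-n}|u_n|^2$. For
$0<\gamma<1$ the second quantity has no sign, like the helicity. The case treated in \cite{BM} is
$\gamma=1+\mu^{-2}$.

All proofs are written for the unknown $v=-iau$ in the GOY model and $v=iau$ in the Sabra model. This map
is a multiple of an isometry and commutes with $A$. We keep the letters $\xi$, $f$, $\sigma_\nu$ for the
transformed data. Put
\begin{gather*}
z_n=k_n^{1/3}v_n,\qquad \eta_n=\nu k_n^{4/3},\qquad D_n=\nu k_n^2|v_n|^2=\eta_n|z_n|^2,\\
G_n(z)=-z_{n+1}z_{n+2}+\gamma z_{n-1}z_{n+1}+\beta z_{n-1}z_{n-2}.
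\end{gather*}
In the GOY model, the deterministic equation becomes
\begin{equation}\label{eqv}
k_n^{-1/3}\,\dot v_n=G_n(z)^*-\eta_nz_n+k_n^{-1/3}f_n .
\end{equation}
The Sabra model gives the same equation for real sequences $v$. If
\[ \Theta_n=\re(z_{n-1}z_nz_{n+1}),\qquad \Pi_n=\Theta_{n+1}+\beta\Theta_n , \]
then $\Theta_0=\Theta_1=0$ and
\begin{equation}\label{flux}
\re\big(z_nG_n(z)\big)=-\Theta_{n+1}+\gamma\Theta_n+\beta\Theta_{n-1}=\Pi_{n-1}-\Pi_n .
\end{equation}
Hence $\Pi_n$ is the energy flux out of the first $n$ shells.

We will use the following fact three times. Let $0<\gamma<1$, and suppose that
$\theta_0=\theta_1=0$ and $\theta_{n+1}=\gamma\theta_n+\beta\theta_{n-1}+r_n$ for $n\ge1$, in some
normed space. Then $\theta_{n+1}-\theta_n=-\beta(\theta_n-\theta_{n-1})+r_n$, and therefore
\begin{equation}\label{BV}
\theta_{n+1}+\beta\theta_n=\sum_{m\le n}r_m,\qquad
\sum_{m\le n}\|\theta_{m+1}-\theta_m\|\le\frac1\gamma\sum_{m\le n}\|r_m\| .
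\end{equation}

\subsection{Random forcing and a priori bounds}
Let $W$ be an $H$-valued Wiener process with trace class covariance $Q$. Let $L_Q$ be the space of
Hilbert--Schmidt operators from $Q^{1/2}H$ to $H$. Fix $T>0$.

\smallskip
\noindent\textbf{Condition (C):} \emph{The maps $\sigma_\nu:[0,T]\times H\to L_Q$ are continuous, and
there is a constant $K$ such that for all $\nu>0$, $t\in[0,T]$ and $u,u'\in H$,}
\[
|\sigma_\nu(t,u)|^2_{L_Q}\le K(1+|u|^2),\qquad
|\sigma_\nu(t,u)-\sigma_\nu(t,u')|^2_{L_Q}\le K|u-u'|^2 .
\]

Under this condition, for deterministic $\xi,f\in H$ and $\nu>0$, equation \eqref{main} has a unique
adapted solution with paths in $\cC([0,T],H)\cap L^2(0,T;V)$, and It\^o's formula holds for $|u^\nu|^2$;
see \cite{CM} and \cite[Section 2]{BM}.

\begin{defn}
Events $E_\nu$ are \emph{overwhelming} if $\limsup_{\nu\to0}\nu\log\PP(E_\nu^c)<0$. The same word is used
when $\nu$ runs through a sequence tending to $0$.
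\end{defn}

Finite intersections of overwhelming events are overwhelming. When $\sigma_\nu=0$, a property holds with
overwhelming probability if and only if it holds for all small $\nu$. Set
\[ M(t)=\sqrt\nu\int_0^t\sigma_\nu(s,v(s))\,dW(s),\qquad R=|\xi|+T|f|+1 . \]

\begin{prop}\label{apriori}
Consider the GOY model under Condition {\rm\textbf{(C)}}. Let $0<\delta<1$ and $m\ge1$, and let
$(\phi^\nu)$ be a bounded deterministic family in $H$. With overwhelming probability, for all
$t\in[0,T]$,
\begin{gather}
|v(t)|\le|\xi|+t|f|+\delta<R,\qquad 2\nu\int_0^T\|v\|^2ds\le R^2,\qquad |(\phi^\nu,M(t))|\le\delta,
\label{ap1}\\
\Big|\tfrac12|P_{\ge m}v(t)|^2-\tfrac12|P_{\ge m}\xi|^2
-\int_0^t\Big[\Pi_{m-1}+(P_{\ge m}f,v)-\sum_{n\ge m}D_n\Big]ds\Big|\le\delta .\label{ap2}
\end{gather}
\end{prop}

\begin{proof}
Let $\tau=\inf\{t:|v(t)|\ge R\}\wedge T$. The real martingales $\int(v,dM)$, $\int(P_{\ge m}v,dM)$ and
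$(\phi^\nu,M)$, stopped at $\tau$, have quadratic variation at most $C\nu$. By the exponential martingale
inequality, they all stay in $[-\delta^2/4,\delta^2/4]$ with probability at least $1-6e^{-c/\nu}$. On this
event, if $\nu TK(1+R^2)\le\delta^2/2$, It\^o's formula gives for $t\le\tau$
\[
|v(t)|^2+2\nu\int_0^t\|v\|^2ds\le|\xi|^2+\delta^2+2|f|\int_0^t|v|\,ds=:Y(t).
\]
Since $Y'\le2|f|\sqrt Y$, we get $\sqrt{Y(t)}\le|\xi|+\delta+t|f|<R$. Hence $\tau=T$ and \eqref{ap1}
holds. Finally, \eqref{ap2} follows from It\^o's formula for $|v|^2-|P_{m-1}v|^2$ and \eqref{flux}.
\end{proof}

\section{Stationary solutions and inviscid equation}\label{s3}

In this section there is no noise, $B$ is given by either \eqref{GOY} or \eqref{Sabra}, and $\mu>1$ is
arbitrary. Except in Remark \ref{rem2D}, we assume that $0<\gamma<1$.

\subsection{Kolmogorov's laws for stationary solutions}

\begin{theorem}\label{K41}
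There are constants $c,C>0$, depending only on $a,b,\mu$, with the following property. Let $f=f_1e_1$
with $f_1\in\CC$, and let $\nu>0$ satisfy $C\nu^2k_1^3\le|f_1|$. Set
$\varepsilon=|f_1|^{3/2}k_1^{-1/2}$ and $k_d=(\varepsilon/\nu^3)^{1/4}$. Then the equation
$\nu Au+B(u)=f$ has a solution $u\in V$ such that:

{\rm(i)} $c\,\varepsilon\le\nu\|u\|^2\le C\varepsilon$;

{\rm(ii)} $|u_n|\le C\varepsilon^{1/3}k_n^{-1/3}$ for every $n$, and
$|u_n|\ge c\,\varepsilon^{1/3}k_n^{-1/3}$ whenever $k_n\le c\,k_d$;

{\rm(iii)} the energy flux satisfies, for every $n\ge 1$,
\[ 0\le1-\frac{(B(u),P_nu)}{\nu\|u\|^2}\le C\Big(\frac{k_n}{k_d}\Big)^{4/3}. \]
\end{theorem}

By (ii), the energy is bounded uniformly in $\nu$. The statements (i), (ii) and (iii) are the shell
versions of the zeroth law, the two-thirds law and the four-fifths law.

The rotations $u_n\mapsto e^{i\omega_n}u_n$ commute with $A$ and $B$ provided that
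$\omega_n+\omega_{n+1}+\omega_{n+2}=0$ (GOY) or $\omega_{n+2}=\omega_n+\omega_{n+1}$ (Sabra) for $n\ge1$.
We may therefore assume that the transformed force is positive, and look for a real solution of
\begin{equation}\label{stat}
\eta_nz_n=G_n(z)+\varphi\,1_{\{n=1\}}\quad(n\ge1),\qquad \sum_nD_n<\infty,
\end{equation}
where $\varphi=|a|\,\varepsilon^{2/3}$. The assumption on $\nu$ means that $\varphi/\eta_1^2$ is large.
For a solution of \eqref{stat} we have $\Theta_n\to0$, so that \eqref{flux} yields
\begin{equation}\label{fluxstat}
\Pi_m=\sum_{n>m}D_n\qquad(m\ge1).
\end{equation}
Equation \eqref{stat} always has the laminar solution $(\varphi/\eta_1)e_1$. The first lemma provides
another one.

\begin{lemma}\label{exist}
If $\gamma\beta\varphi^2>\eta_1^2\eta_2\eta_3$, then \eqref{stat} has a solution with $z_n>0$ for all
$n\ge1$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Let $N$ be large, $\varphi_1=\varphi$ and $\varphi_n=1/N\le\varphi$ for $2\le n\le N$.
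For $s\in[0,1]$ consider the system on $\RR^N$
\begin{equation}\label{gal}
\eta_nz_n-sG_n(z)-\varphi_n=0\quad(1\le n\le N),
\end{equation}
where $z_n=0$ for $n>N$. Set $X_m^2=\sum_{n>m}\eta_nz_n^2$ and $\Lambda^2=\sum_{n\ge1}\eta_n^{-1}$. By
\eqref{flux} and the Cauchy--Schwarz inequality, every solution satisfies
\begin{equation}\label{galb}
X_0\le\Lambda\varphi,\qquad X_m^2\le s\Pi_m+\Lambda X_m/N\quad(m\ge1).
\end{equation}
Suppose that a nonnegative solution has $z_m=0$ for some $1\le m\le N$. Then $\Pi_m=0$, so that
$X_m\le\Lambda/N$. The $m$th equation gives
\[ 1/N\le\varphi_m\le z_{m+1}z_{m+2}\le X_m^2/\eta_1\le\Lambda^2/(\eta_1N^2), \]
which is false for large $N$. Hence \eqref{gal} has no solution on the boundary of the bounded open set
$\{z:\ X_0<2\Lambda\varphi,\ z_n>0\text{ for }1\le n\le N\}$. The Brouwer degree on this set equals $1$
for $s=0$. Thus there is a positive solution $z^N$ for $s=1$.

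\textbf{Step 2:} By \eqref{galb}, a subsequence of $(z^N)$ converges componentwise to a nonnegative
solution $z$ of \eqref{stat}. Suppose that $z$ is not positive, and let $m\ge1$ be the first index with
$z_m=0$. Then $\Pi_m=0$, and \eqref{fluxstat} shows that $z_n=0$ for $n\ge m$. The $m$th equation reads
$\varphi=0$ if $m=1$, and $z_{m-1}z_{m-2}=0$ if $m\ge2$. Hence $m=2$ and $z=\zeta e_1$ with
$\zeta=\varphi/\eta_1$.

We exclude this case by returning to $z^N$; the superscript is omitted, and constants do not depend on
$N$. We have $\Pi_3=z_3z_4(z_5+\beta z_2)\le Cz_3X_3$. By \eqref{galb}, $z_4\le CX_3\le C(z_3+1/N)$. The
second and third equations give
\[ \eta_2z_2\ge(\gamma z_1-z_4)z_3,\qquad \eta_3z_3+z_4z_5\ge\beta z_1z_2+1/N . \]
Since $z_1\to\zeta$ and $z_4,z_5\to0$, we deduce $\eta_2z_2\ge(\gamma\zeta-o(1))z_3$ and
$(\eta_3+o(1))z_3\ge(\beta\zeta-o(1))z_2$. As $z_2z_3>0$, this implies
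$\eta_2\eta_3\ge\gamma\beta\zeta^2$, contrary to the assumption.
\end{proof}

For a positive solution, write $\Pi=\Pi_1=\sum_{n\ge2}D_n$. Then
\begin{equation}\label{triv}
0\le\Theta_n\le\Pi\quad(n\ge1),\qquad D_n\le\Pi\quad(n\ge2).
\end{equation}
The ratio $z_n/\eta_n=v_n/(\nu k_n)$ is the Reynolds number of the $n$th shell. The next lemma is the
key estimate.

\begin{lemma}\label{reynolds}
For every $\delta>0$ there is a constant $C=C(\delta,\gamma,\mu)$ such that, for any positive solution of
\eqref{stat} and any $n\ge2$, the inequality $D_n\ge\delta\Pi$ implies $z_n\le C\eta_n$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of positive solutions and of indices $n$, with $D_n\ge\delta\Pi$ and
$z_n/\eta_n\to\infty$. We may assume that either $n=2$ along the whole sequence, in which case we set
$m_0=0$, or $n\ge3$ along the whole sequence, in which case we set $m_0=-1$. Let $q=\mu^{4/3}$. By
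\eqref{triv}, after extraction,
\[ z_{n+m}/z_n\to y_m\quad(m\ge m_0),\qquad \Theta_{n+m}/D_n\to t_m\quad(m\ge m_0-1). \]
The limits are nonnegative, $y_0=1$, $q^my_m^2\le1/\delta$ and $t_m\le1/\delta$. In particular
$y_m\to0$ as $m\to\infty$. We pass to the limit in \eqref{stat}, in \eqref{flux}, and in the identity
$\Theta_{k+2}z_k=\Theta_{k+1}z_{k+3}$. For $m\ge m_0$ this gives
\begin{align}
y_{m+3}\,y_{m+4}&=\gamma\,y_{m+1}y_{m+3}+\beta\,y_{m+1}y_m,\label{La}\\
t_{m+1}+q^my_m^2&=\gamma t_m+\beta t_{m-1},\label{Lb}\\
t_{m+2}\,y_m&=t_{m+1}\,y_{m+3}.\label{Lc}
\end{align}

\textbf{Step 1:} We have $y_my_{m+1}=0$ for every $m\ge m_0$. Indeed, if $y_my_{m+1}>0$, then
$y_{m+3}y_{m+4}>0$ by \eqref{La}. The inequality between weighted arithmetic and geometric means gives
$y_{m+3}y_{m+4}\ge y_{m+1}y_{m+3}^\gamma y_m^\beta$, that is
\[ y_{m+3}^\beta\,y_{m+4}\ge y_m^\beta\,y_{m+1}. \]
Iterating this inequality contradicts $y_m\to0$.

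\textbf{Step 2:} We have $t_0>0$. Indeed, \eqref{Lb} gives $\gamma t_0+\beta t_{-1}\ge1$. If $n=2$, then
$t_{-1}=0$. If $n\ge3$, then $y_{-1}=0$ by Step 1, and \eqref{Lb} for $m=-1$ gives
$t_0\ge\gamma t_{-1}$. The claim follows in both cases.

\textbf{Step 3:} Suppose that $y_m>0$ and $t_m>0$ for some $m\ge0$. Then $y_{m+1}=0$, so that
$t_{m+2}=\gamma t_{m+1}+\beta t_m>0$. By \eqref{Lc}, $t_{m+1}$ and $y_{m+3}$ are positive, and we may set
\[ x=y_{m+3}/y_m=t_{m+2}/t_{m+1}. \]
By Step 1, $y_{m+2}=0$, so that $t_{m+3}=\gamma t_{m+2}+\beta t_{m+1}>0$. The inequalities
$t_{m+2}\ge t_{m+1}^\gamma t_m^\beta$ and $t_{m+3}\ge t_{m+2}^\gamma t_{m+1}^\beta$ can be written
\[ t_{m+1}/t_m\ge x^{-1/\beta},\qquad t_{m+3}/t_{m+2}\ge x^{-\beta}. \]
With $p=\beta+\beta^{-1}-1>0$, we obtain $t_{m+3}\,y_{m+3}^p\ge t_m\,y_m^p$. By induction,
$t_{3j}\,y_{3j}^p\ge t_0>0$ for all $j\geq0$. This is impossible, since $t_m$ is bounded and $y_m\to0$.
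\end{proof}

\noindent\textbf{Proof of Theorem \ref{K41}:}
Let $z$ be given by Lemma \ref{exist}. Let $\bar n$ be the largest $n\ge1$ such that
$\Pi_n\ge(1-\gamma/2)\Pi$.

\textbf{Step 1:} For $1\le n\le\bar n$, the bound \eqref{triv} gives
\begin{equation}\label{lowT}
\Theta_{n+1}=\Pi_n-\beta\Theta_n\ge\gamma\Pi/2 .
\end{equation}
By \eqref{BV} with $r_1=\Pi$ and $r_n=-D_n$ for $n\ge2$, we have
$\sum_n|\Theta_{n+1}-\Theta_n|\le2\Pi/\gamma$. Hence
$\sum_{2\le n\le\bar n}|\log(\Theta_{n+1}/\Theta_n)|\le4/\gamma^2$. Since
$z_{n+2}/z_{n-1}=\Theta_{n+1}/\Theta_n$, we deduce that
\begin{equation}\label{classes}
z_m\asymp z_{m'}\qquad\text{if }m\equiv m'\text{ and }1\le m,m'\le\bar n+2 .
\end{equation}
By the definition of $\bar n$, $\sum_{m=2}^{\bar n+1}D_m>\gamma\Pi/2$. By \eqref{classes}, this sum is
dominated by its last term in each residue class, because $\eta_m$ grows geometrically. Thus
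$D_n\ge c\Pi$ for some $n\ge2$ with $|n-\bar n|\le1$. Lemma \ref{reynolds} gives $z_n\le C\eta_n$, and
therefore
\begin{equation}\label{Pieta}
\Pi\le C\eta_nz_n^2\le C\eta_{\bar n}^3 .
\end{equation}

\textbf{Step 2:} We check that $\bar n\ge2$. If $\bar n=1$, then $n=2$ in Step 1, and \eqref{triv} gives
$z_3,z_4,z_5\le Cz_2\le C\eta_1$. The third equation yields
\[ \beta z_1z_2\le\eta_3z_3+z_4z_5\le C\eta_1z_2 . \]
Hence $z_1\le C\eta_1$, and $\varphi=\eta_1z_1+z_2z_3\le C\eta_1^2$. This is excluded by the assumption on
$\nu$.

\textbf{Step 3:} For $m\ge\bar n$, \eqref{triv} and \eqref{Pieta} give
$z_m^2\le\Pi/\eta_{\bar n}\le C\Pi^{2/3}$. On the other hand,
$z_{\bar n}z_{\bar n+1}z_{\bar n+2}\ge\gamma\Pi/2$ by \eqref{lowT}. Each of these three factors is thus of
order $\Pi^{1/3}$. By \eqref{classes},
\[ z_m\asymp\Pi^{1/3}\ \text{ for }m\le\bar n+2,\qquad z_m\le C\Pi^{1/3}\ \text{ for all }m. \]
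From $D_{\bar n}\le\Pi$ and \eqref{Pieta} we get $\eta_{\bar n}\asymp\Pi^{1/3}$. The first equation gives
$\varphi=\eta_1z_1+z_2z_3\asymp\Pi^{2/3}$. Therefore $\Pi\asymp\varepsilon$ and $k_{\bar n}\asymp k_d$,
which proves (ii). Next, $\nu\|v\|^2=\varphi z_1\asymp\varepsilon$, which is (i). Finally,
\[ 0\le\nu\|v\|^2-\Pi_n=\sum_{m\le n}D_m\le C\eta_n\varepsilon^{2/3}=C\varepsilon\,(k_n/k_d)^{4/3}, \]
which proves (iii). \hfill$\Box$

\begin{remark}\label{rem2D}
Theorem \ref{K41} is false for $1<\gamma<2$, a range which contains the case of \cite{BM}. Indeed, a
bootstrap shows that a stationary solution in $V$ decays faster than any power of $k_n$. The balance
equations of the two quadratic invariants then give $\sum_n(w_n-w_1)k_n^2|u_n|^2=0$, where
$w_n=(\gamma-1)^{-n}$ is increasing. Hence the laminar solution is the only one.
\end{remark}

\subsection{Dissipative solutions of the inviscid equation}
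By \cite[Theorem 2]{CLT07}, weak solutions of the inviscid Sabra model conserve energy if
$\sum_nk_n^{2/3}|u_n(t)|^2$ is bounded. The next theorem shows that the sum cannot be replaced by a
supremum. It also shows that the decay of the energy does not select a solution.

\begin{theorem}\label{inviscid}
There exist $\xi\in H$ and infinitely many solutions $u\in\cC^1([0,\infty),H)$ of
\[ \dot u+B(u)=0,\qquad u(0)=\xi, \]
such that for all $n\ge1$ and $t\ge0$,
\[ |u_n(t)|\asymp\frac{k_n^{-1/3}}{1+t},\qquad \frac{d}{dt}|u(t)|^2\le-\frac{c}{(1+t)^3}. \]
\end{theorem}

We shift time and work on $[1,\infty)$. By \eqref{flux}, a positive sequence $v(t)$ solves the equation
if and only if
\begin{equation}\label{side}
\Theta_{n+1}=\gamma\Theta_n+\beta\Theta_{n-1}-v_n\dot v_n\qquad(n\ge1).
\end{equation}
This relation determines $v_{n+2}$ from the lower shells. We first find a solution of the form
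$v_n=\alpha_n/t$; for the dyadic model such solutions were constructed in \cite{BFM}. With
$\tau_n=k_n\alpha_{n-1}\alpha_n\alpha_{n+1}$ and $\tau_0=\tau_1=0$, equation \eqref{side} becomes
\begin{equation}\label{self}
\tau_{n+1}=\gamma\tau_n+\beta\tau_{n-1}+\alpha_n^2\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{selfsim}
Equation \eqref{self} has a positive solution such that $\alpha_n\asymp k_n^{-1/3}$,
$\sum_n|\tau_{n+1}-\tau_n|<\infty$, and $\tau_n\ge\gamma\alpha_1^2$ for $n\ge2$.
\end{lemma}

\begin{proof}
Any $\alpha_1,\alpha_2>0$ determine a positive solution. Take $\alpha_2=(\alpha_1/k_2)^{1/2}$, so that
$\alpha_3=\alpha_2$. Below, constants depend only on $\gamma$ and $\mu$. Let
$\pi_n=\sum_{m\le n}\alpha_m^2$. By \eqref{BV}, $\tau_{n+1}+\beta\tau_n=\pi_n$, and hence
$\gamma\pi_n\le\tau_{n+1}\le\pi_n$. For $n\ge2$ set $x_n=\tau_{n+1}/\tau_n$. Using \eqref{BV} again, we
have
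\begin{equation}\label{xn}
\alpha_{n+2}=\mu^{-1}x_n\,\alpha_{n-1},\qquad
\sum_{m=2}^n|\log x_m|\le\frac{\pi_n}{\gamma^2\alpha_1^2}.
\end{equation}
Let $d_n=\alpha_n^2/\tau_n\le\alpha_n^2/(\gamma\alpha_1^2)$. Then $x_2\le1+d_2$, and
$x_n=\gamma+\beta/x_{n-1}+d_n$ for $n\ge3$. The last identity implies
\[ x_n\le(1+d_n)\max(1,1/x_{n-1}),\qquad 1/x_n\le\max(1,x_{n-1}). \]
Using the first, the second and again the first of these inequalities, we get
\[ x_{3j+5}\le(1+d_{3j+5})(1+d_{3j+3})\max(1,1/x_{3j+2})\qquad(j\ge0). \]
Let $Y_{-1}=1$ and $Y_j=x_2x_5\cdots x_{3j+2}=\mu^{j+1}\alpha_{3j+4}/\alpha_1$. Then
\[ Y_{j+1}\le(1+d_{3j+5})(1+d_{3j+3})\max(Y_j,Y_{j-1}). \]
Therefore $Y_j\le\exp\big(S_{3j+2}/(\gamma\alpha_1^2)\big)$, where $S_n$ is the sum of $\alpha_m^2$ over
the indices $m\le n$ with $m\not\equiv1$.

We show by induction that $S_n\le\alpha_1^2$ if $\alpha_1$ is large. Clearly $S_1=0$. If
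$S_n\le\alpha_1^2$, the bound on $Y_j$ gives $\pi_n\le C\alpha_1^2$. By \eqref{xn},
$\alpha_m\le C\mu^{-m/3}\alpha_2$ for $m\le n+2$ with $m\not\equiv1$. Hence
$S_{n+1}\le C\alpha_2^2=C\alpha_1/k_2$, which is at most $\alpha_1^2$ when $\alpha_1\ge C/k_2$. Thus
$\pi_n$ is bounded, and the lemma follows from \eqref{BV} and \eqref{xn}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{inviscid}:}
Fix $\alpha$ as in Lemma \ref{selfsim}; constants may now depend on it.

\textbf{Step 1:} For $\rho\ge1$ and a smooth real function $\phi$ on $\RR$, set
\[ \|\phi\|_\rho=\sum_{j\ge0}\frac{\rho^j}{(j!)^2}\,\sup_\RR|\phi^{(j)}| . \]
By Leibniz's formula, the functions with $\|\phi\|_\rho<\infty$ form a commutative Banach algebra. It
contains the compactly supported functions of Gevrey order $\frac32$. Since
$(j+1)^2x^j\le4(1-x)^{-2}$ for $0<x<1$, we have
$\|\phi'\|_{\rho'}\le4(1-\rho'/\rho)^{-2}\|\phi\|_\rho$ for $1\le\rho'<\rho$. Write
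$\|\cdot\|_{(n)}$ for the norm with $\rho=1+1/n$. These norms decrease with $n$, and
\begin{equation}\label{loss}
\|\phi'\|_{(n+1)}\le4(n+1)^4\,\|\phi\|_{(n)} .
\end{equation}

We look for a solution $v_n(t)=\alpha_nt^{-1}\exp\phi_n(\log t)$, and write
$t^3\Theta_n=\tau_n+\theta_n(\log t)$. Then \eqref{side} is satisfied if $\theta_0=\theta_1=0$ and, for
$n\ge1$,
\begin{gather*}
\theta_{n+1}=\gamma\theta_n+\beta\theta_{n-1}+r_n,\qquad
r_n=\alpha_n^2\big[e^{2\phi_n}(1-\phi_n')-1\big],\\
\phi_n+\phi_{n+1}+\phi_{n+2}=\psi_{n+1},\qquad \psi_{n+1}=\log(1+\theta_{n+1}/\tau_{n+1}).
\end{gather*}
Choose $\phi_2=0$ and any $\phi_1$ with compact support in $(0,\infty)$ such that
$\kappa=\|\phi_1\|_{(1)}$ is small. We use the above formulas to define $\phi_3,\phi_4,\dots$

\textbf{Step 2:} Let $R_n=\sum_{m\le n}\|r_m\|_{(m+1)}$, and suppose that
$R_n\le\gamma^2\alpha_1^2/2$. By \eqref{BV},
$\sum_{m\le n}\|\theta_{m+1}-\theta_m\|_{(n+1)}\le R_n/\gamma$. In particular
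$\|\theta_m/\tau_m\|_{(n+1)}\le\frac12$ for $2\le m\le n+1$. The map $x\mapsto\log(1+x)$ is well defined
and Lipschitz on the ball of radius $\frac12$ of the algebra, and $(1/\tau_m)_{m\ge2}$ has bounded
variation. Hence
\[ \|\psi_2\|_{(n+1)}+\sum_{m=2}^n\|\psi_{m+1}-\psi_m\|_{(n+1)}\le C_1R_n . \]
Since $\phi_3=\psi_2-\phi_1$ and $\phi_{m+2}-\phi_{m-1}=\psi_{m+1}-\psi_m$ for $m\ge2$, we obtain
\[ \|\phi_{n+2}\|_{(n+1)}\le h_n:=\kappa+C_1R_n . \]
On the other hand, if $\|\phi_n\|_{(n)}\le h_{n-1}\le1$, then \eqref{loss} gives
$\|r_n\|_{(n+1)}\le Cn^4\alpha_n^2h_{n-1}$. Thus $h_n\le(1+C_2n^4\alpha_n^2)h_{n-1}$, with $h_0=\kappa$.
The product $C_3=\prod_n(1+C_2n^4\alpha_n^2)$ is finite. Take $\kappa$ so small that
$C_3\kappa\le\min(1,C_1\gamma^2\alpha_1^2/2)$. By induction, every $\phi_n$ is well defined, and
$h_n\le1$ and $R_n\le\gamma^2\alpha_1^2/2$ for all $n$.

\textbf{Step 3:} We have $|\phi_n|+|\phi_n'|\le1$. Hence $v_n\asymp k_n^{-1/3}/t$, and
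$v\in\cC^1([1,\infty),H)$ by dominated convergence. Moreover,
\[ \frac12\frac d{dt}|v|^2=-t^{-3}\sum_n\big(\alpha_n^2+r_n(\log t)\big)\le-\frac{\alpha_1^2}{2t^3}. \]
The recursion is local in time, so that every $\phi_n$ vanishes outside the support of $\phi_1$. Thus
$v(1)=\alpha$ for every choice of $\phi_1$, and different choices give different solutions.
\hfill$\Box$

\section{Anomalous dissipation and large deviations}\label{s4}

In this section $B$ is the GOY nonlinearity \eqref{GOY} with $b=0$, so that $\gamma=0$ and $\beta=1$.
The noise satisfies Condition \textbf{(C)} and may vanish. For $L\ge1$, let
\[
\cD_L=\nu\int_0^T\sum_{n:\ L^{-1}\le\nu^{3/4}k_n\le L}k_n^2\,|u_n^\nu(t)|^2\,dt
\]
be the energy dissipated in a bounded number of shells around the Kolmogorov wave number $\nu^{-3/4}$.
Set
\begin{equation}\label{nuN}
\nu_N=\tfrac32\,\mu^{-2}\,k_N^{-4/3}.
\end{equation}

Recall that random variables $X^\nu$ with values in a topological space satisfy a LDP with rate function
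$I\ge0$ if, for every open set $G$ and every closed set $F$,
\[
\liminf_{\nu\to0}\nu\log\PP(X^\nu\in G)\ge-\inf_GI,\qquad
\limsup_{\nu\to0}\nu\log\PP(X^\nu\in F)\le-\inf_FI .
\]

\begin{theorem}\label{generic}
Let $T>0$ and $f\in H$. There is an open dense set $\cO\subset H$, which does not depend on the noise,
such that for every $\xi\in\cO$ the solution $u^\nu$ of \eqref{main} has the following properties.

{\rm(i)} There are $\kappa>0$ and $L\ge1$ such that $\cD_L\ge\kappa$ with overwhelming probability.

{\rm(ii)} Suppose that $\mu\ge2$. There are an integer $n_0$ and three closed subsets $F_0,F_1,F_2$ of
$\cX=\cC([0,T],\CC^{n_0})$, with $F_0\cap F_1\cap F_2=\emptyset$, such that for $r=0,1,2$,
\[
P_{n_0}u^{\nu_N}\in F_r\quad\text{with overwhelming probability as }N\to\infty,\ N\equiv r .
\]
Consequently $P_{n_0}u^\nu$ does not converge in distribution in $\cX$ as $\nu\to0$, and it satisfies no
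LDP. The same holds for $u^\nu$ in any space of paths on which $P_{n_0}$ is a continuous map to $\cX$.
\end{theorem}

Since $\cO$ is open and dense, its finitely supported elements are dense in $H$. Part (ii) applies in
particular to all the path spaces considered in \cite{BM}. For suitable forces, no condition on $\xi$ is
needed for the anomaly.

\begin{theorem}\label{alldata}
There are a nonempty open set $\mathcal F\subset H$ and constants $c,C>0$ with the following property.
For every $f\in\mathcal F$, every $\xi\in H$ and every $T\ge C(1+|\xi|)$, there is $L\ge1$ such that
$\cD_L\ge cT$ with overwhelming probability.
\end{theorem}

We pass to the unknown $v$, which only multiplies $\cD_L$ by $a^2$. Put $J_n=\re(z_nz_{n+1})$, so that
$J_{-1}=J_0=0$. Since $b=0$,
\begin{equation}\label{cons}
\re G_n(z)=J_{n-2}-J_{n+1}.
\end{equation}
These terms telescope along each residue class modulo $3$. For $l\ge1$ we therefore introduce
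\begin{gather}
g^l=\sum_{j\ge0}k_{l+3j}^{-1/3}\,e_{l+3j}\in H,\nonumber\\
\cJ_l(t)=\int_0^tJ_{l-2}\,ds-\big(g^l,\,v(t)-\xi-tf\big).\label{defJ}
\end{gather}
The quantity $\cJ_l$ vanishes for regular solutions of the inviscid equation. In general it is the amount
of $(g^l,v)$ which has been lost at small scales. The following lemma makes this precise.

\begin{lemma}\label{defect}
Let $l\ge1$ and $\delta>0$. Let $N=N(\nu)\equiv l$ tend to infinity as $\nu\to0$. With overwhelming
probability, for all $t\in[0,T]$,
\[
\Big|\cJ_l(t)-\int_0^t\Big[J_{N+1}+\sum_{l\le n\le N,\ n\equiv l}\eta_n\re z_n\Big]ds\Big|\le\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{eqv} and \eqref{cons},
\[
k_n^{-1/3}\re\big(v_n(t)-\xi_n-tf_n-M_n(t)\big)=\int_0^t\big[J_{n-2}-J_{n+1}-\eta_n\re z_n\big]ds .
\]
Sum over $n=l,l+3,\dots,N$. The quantity to be estimated is then
\[ \big|(P_Ng^l,M(t))+\big((I-P_N)g^l,\,v(t)-\xi-tf\big)\big| . \]
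By Proposition \ref{apriori}, with overwhelming probability it is at most
$\delta/2+2R\,|(I-P_N)g^l|$. The last term tends to $0$.
\end{proof}

The first proposition bounds $\cJ_l$ by the dissipated energy. The explicit constant in part (b) is used
for Theorem \ref{generic}(ii).

\begin{prop}\label{upper}
Let $l\ge1$ and $\delta>0$.

{\rm(a)} There is $C=C(\mu)$ such that, for every $L\ge\mu^2$, with overwhelming probability
\[
\sup_{t\le T}|\cJ_l(t)|\le C\Big(\cD_L+\sqrt{T\cD_L}+L^{-2/3}R\sqrt T\Big)+\delta .
\]

{\rm(b)} Along the sequence $\nu=\nu_N$ with $N\equiv l$, with overwhelming probability, for all $t\le T$,
\[
3\cJ_l(t)\le\int_0^t\sum_{n\ge l}D_n\,ds+\frac{27\,t}{8(\mu^2-\mu^{-2})}+\delta .
\]
\end{prop}

\begin{proof}
(a) Apply Lemma \ref{defect} with the largest $N\equiv l$ such that $\eta_N\le1$. Then
$\eta_{N+1}\ge\mu^{-8/3}$, so that $|J_{N+1}|\le C(D_{N+1}+D_{N+2})$. The shells $N+1$ and $N+2$ both
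occur in $\cD_L$. Next, $\eta_n|z_n|=\sqrt{\eta_nD_n}$. The sum of $\eta_n$ over $n\le N$ is at most $C$,
and its sum over the shells with $\nu^{3/4}k_n<1/L$ is at most $CL^{-4/3}$. The Cauchy--Schwarz
inequality and \eqref{ap1} give
\[ \int_0^T\sum_{n\le N}\eta_n|z_n|\,ds\le C\sqrt{T\cD_L}+CL^{-2/3}R\sqrt T . \]

(b) For $\nu=\nu_N$ we have $\eta_N=\frac32\mu^{-2}$ and
$\sqrt{\eta_{N+1}\eta_{N+2}}=\mu^2\eta_N=\frac32$. Hence
\[
3J_{N+1}\le2\sqrt{D_{N+1}D_{N+2}}\le D_{N+1}+D_{N+2},\qquad
3\eta_n\re z_n\le D_n+\tfrac94\eta_n .
\]
Furthermore,
\[ \frac94\sum_{n\le N,\ n\equiv N}\eta_n\le\frac94\,\frac{\eta_N}{1-\mu^{-4}}
=\frac{27}{8(\mu^2-\mu^{-2})}. \]
We conclude by Lemma \ref{defect}, applied with $\delta/3$.
\end{proof}

The second proposition gives a lower bound when the tail of the initial condition is close to
Kolmogorov's state. Nothing is required of the low shells.

\begin{prop}\label{lower}
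Let $T>0$ and $f\in H$. Let $\zeta\in H$ satisfy $\zeta_n=k_n^{-1/3}$ for all large $n$. There exist
$m\ge1$, $t_0\in(0,T]$ and $\rho>0$, which do not depend on the noise, such that if $|\xi-\zeta|<\rho$,
then with overwhelming probability
\[
\sum_{l=m}^{m+2}\cJ_l(t_0)\ge\int_0^{t_0}\sum_{n\ge m}D_n\,ds+\frac{96}{100}\,t_0 .
\]
\end{prop}

\begin{proof}
We will take $\rho\le1$, so that $R\le R_0:=|\zeta|+T|f|+2$. Fix $m$ so large that $\zeta_n=k_n^{-1/3}$
for $n\ge m$ and $2R_0|P_{\ge m}f|\le\frac1{100}$. Let
\[ g=P_{\ge m}\zeta=g^m+g^{m+1}+g^{m+2},\qquad w=P_{\ge m}v-g . \]

\textbf{Step 1:} By \eqref{defJ},
\[
(g,v(t)-\xi)=\int_0^t\big[J_{m-2}+J_{m-1}+J_m+(P_{\ge m}f,g)\big]ds-\sum_{l=m}^{m+2}\cJ_l(t).
\]
Subtract this identity from the energy balance \eqref{ap2}, in which
$\Pi_{m-1}=\Theta_{m-1}+\Theta_m$. For any $\delta\in(0,1)$, with overwhelming probability,
\begin{equation}\label{relative}
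\tfrac12|w(t)|^2-\tfrac12|w(0)|^2\le\sum_{l=m}^{m+2}\cJ_l(t)
-\int_0^t\Big[\Gamma(v)+\sum_{n\ge m}D_n-(P_{\ge m}f,w)\Big]ds+\delta,
\end{equation}
where
\[ \Gamma(v)=J_{m-2}+J_{m-1}+J_m-\Theta_{m-1}-\Theta_m . \]
If $z_m=z_{m+1}=1$, then $\Theta_{m-1}=J_{m-2}$, $\Theta_m=J_{m-1}$ and $J_m=1$. Thus $\Gamma(\zeta)=1$.

\textbf{Step 2:} The function $\Gamma$ is continuous and depends only on the first $m+1$ shells. Choose
$\omega>0$ such that $\Gamma(v)\ge\frac{99}{100}$ whenever $|v_n-\zeta_n|\le3\omega$ for all $n\le m+1$.
By Proposition \ref{apriori}, with overwhelming probability we have $|v(t)|\le R_0$ and
$|M_n(t)|\le\omega$ for $t\le T$ and $n\le m+1$. For $\nu\le1$, the equation then gives
\[ |v_n(t)-\xi_n|\le C_0t+\omega\qquad(n\le m+1), \]
where $C_0$ depends only on $m$, $R_0$, $|f|$, $k_0$ and $\mu$. Set
\[ t_0=\min(T,\omega/C_0),\qquad \rho=\min\big(1,\omega,\sqrt{t_0/50}\,\big). \]
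Then $\Gamma(v(t))\ge\frac{99}{100}$ on $[0,t_0]$. Moreover $\frac12|w(0)|^2\le t_0/100$, and
$|(P_{\ge m}f,w)|\le\frac1{100}$ because $|w|\le2R_0$. It remains to use \eqref{relative} with $t=t_0$,
$\delta\le t_0/100$ and $|w(t_0)|^2\ge0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{generic}:}
The sequences $\zeta$ considered in Proposition \ref{lower} are dense in $H$. Let $\cO$ be the union of
the corresponding open balls. Fix $\xi\in\cO$, and let $m$ and $t_0$ be associated with a ball which
contains $\xi$.

(i) With overwhelming probability, one of the three numbers $\cJ_l(t_0)$, $m\le l\le m+2$, is at least
$3t_0/10$. Apply Proposition \ref{upper}(a) to these three values of $l$, with $\delta=t_0/10$ and $L$ so
large that $CL^{-2/3}R\sqrt T\le t_0/10$. We obtain $C(\cD_L+\sqrt{T\cD_L})\ge t_0/10$, which proves (i).

(ii) For $\mu\ge2$ we have $\frac{27}{8(\mu^2-\mu^{-2})}\le\frac9{10}$. Let $m\le l\le m+2$. We subtract
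the inequality of Proposition \ref{lower} from that of Proposition \ref{upper}(b), with
$\delta=t_0/100$. The dissipation terms drop out, since $l\ge m$. Along $\nu=\nu_N$ with $N\equiv l$, we
get with overwhelming probability
\begin{equation}\label{Delta}
3\cJ_l(t_0)-\sum_{l'=m}^{m+2}\cJ_{l'}(t_0)\le-\frac{t_0}{20}.
\end{equation}
Choose $n_0\ge m+2$ such that $2R\,|(I-P_{n_0})g^{l'}|\le t_0/400$ for $m\le l'\le m+2$. Let $\Delta_l$ be
the left hand side of \eqref{Delta}, with $g^{l'}$ replaced by $P_{n_0}g^{l'}$ in \eqref{defJ}. This
defines a continuous function on $\cX$, and
\[ \Delta_m+\Delta_{m+1}+\Delta_{m+2}=0\quad\text{on }\cX . \]
When $|v(t_0)|\le R$, the replacement changes \eqref{Delta} by at most $t_0/100$. Thus the closed sets
$F_r=\{\Delta_l\le-t_0/25\}$, where $l\equiv r$, have the required properties.

A limit distribution would give mass one to each of the closed sets $F_r$, which is impossible. Suppose
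next that a LDP holds with rate function $I$. The lower bound for the open set $F_r^c$, read along
$N\equiv r$, gives $\inf_{F_r^c}I>0$. These three open sets cover $\cX$, so that $\inf_\cX I>0$. This
contradicts the upper bound for $F=\cX$. For another space of paths, argue in the same way with the
inverse images of the sets $F_r$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{alldata}:}
Let $h=g^1+g^2$ and $\mathcal F=\{f:|f-h|<\delta_0\}$, where $\delta_0\in(0,1)$ will be chosen small. Let
$T\ge(1+|\xi|)/\delta_0$. The constants below depend only on $k_0$ and $\mu$. We claim that, on the event
where \eqref{ap1} holds,
\begin{equation}\label{claim}
\max_{l=1,2,3}\ \sup_{t\le T}|\cJ_l(t)|\ge\delta_0T .
\end{equation}
Suppose not. Since $J_{-1}=J_0=0$, \eqref{defJ} gives $(h,v(t))\ge t|h|^2-C\delta_0T$, while \eqref{ap1}
gives $|v(t)|\le t|h|+2\delta_0T$. Therefore
\[ |v(t)-th|^2=|v(t)|^2-2t\,(h,v(t))+t^2|h|^2\le C\delta_0T^2\qquad(t\le T). \]
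In particular $|z_1(t)-t|+|z_2(t)-t|\le C\sqrt{\delta_0}\,T$. If $\delta_0$ is small, it follows that
$\int_0^TJ_1\,ds\ge T^3/4$. On the other hand, \eqref{defJ} for $l=3$ gives
\[ \int_0^TJ_1\,ds=\cJ_3(T)+\big(g^3,\,v(T)-\xi-Tf\big)\le CT . \]
Since $T\ge1/\delta_0$, this is a contradiction for small $\delta_0$, and \eqref{claim} is proved.

Now apply Proposition \ref{upper}(a) with $\delta=\delta_0T/4$ and $L$ so large that
$CL^{-2/3}R\sqrt T\le\delta_0T/4$. With overwhelming probability,
$C(\cD_L+\sqrt{T\cD_L})\ge\delta_0T/2$. Hence $\cD_L\ge cT$. \hfill$\Box$

\medskip
We end with the deterministic, unforced case. By a weak solution of the inviscid equation we mean an
element of $L^\infty(0,T;H)$ whose components are of class $\cC^1$ and satisfy the equation.

\begin{cor}
Let $b=0$, $\mu\ge2$, $f=0$, $\sigma_\nu=0$ and $T>0$. For a dense set of finitely supported $\xi\in H$,
the GOY equation $\dot u+B(u)=0$ has at least two weak solutions with $u(0)=\xi$ which are limits of
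$u^\nu$ along sequences $\nu\to0$. Every such limit satisfies $|u(T)|<|\xi|$.
\end{cor}

\begin{proof}
Let $\xi\in\cO$ be finitely supported. We have $|u^\nu(t)|\le|\xi|$, and each derivative $\dot u_n^\nu$
is bounded uniformly in $\nu\le1$. By the Arzel\`a--Ascoli theorem, every sequence $\nu\to0$ has a
subsequence along which each component converges uniformly, and the limit is a weak solution. By Theorem
\ref{generic}(i) and the energy equality, $|u^\nu(T)|^2\le|\xi|^2-2\kappa$ for small $\nu$. This
inequality passes to the limit. A limit obtained from the viscosities $\nu_N$ with $N\equiv r$ has its
first $n_0$ components in $F_r$. Hence the three limits cannot all be equal.
\end{proof}

\begin{remark}
(1) In the setting of the corollary, choose the viscosity at random, uniformly among $\nu_N$,
$\nu_{N+1}$ and $\nu_{N+2}$. Every limit distribution as $N\to\infty$ gives mass at least $\frac13$ to
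each $F_r$, and so it is not a Dirac mass. This is the randomness caused by an uncertain viscosity which
was found numerically in \cite{Ma} for the standard coefficients. We do not prove that the distributions
converge.

(2) The results of this section also hold for the Sabra model with $b=0$, restricted to its invariant
subspace of purely imaginary sequences. Indeed, if $\xi$, $f$ and the noise take values in this subspace,
then $v$ is real and solves the same equation as in the GOY model.
\end{remark}

\end{document}
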